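# Finite big Ramsey degrees from Ramsey's theorem and one idempotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mašulović proved that there is a universal countable acyclic oriented graph in which every finite acyclic oriented graph has finite big Ramsey degree. We give a short, self-contained proof. Its only combinatorial input is the classical Ramsey theorem, which we combine with one idempotent ultrafilter. It uses no partition theorem for trees or words and no forcing. The same argument handles the Rado graph, the rationals and Mašulović's metric spaces.

## 1. Introduction

All embeddings are induced, all colourings use finitely many colours, and $\mathbb N=\{0,1,\dots\}$. A finite structure $A$ has *finite big Ramsey degree* in $F$ if there is a number $T$ with the following property: for every colouring of the embeddings $A\to F$, there is an embedding $f:F\to F$ such that the embeddings $A\to f(F)$ receive at most $T$ colours.

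A *forward graph* is an oriented graph on $\mathbb N$ in which $v\to u$ implies $v<u$. An oriented graph is *acyclic of order type $\omega$* if it is isomorphic to a forward graph. The result announced in the abstract of [11] is the following.

**Theorem A** (Mašulović [11, Theorem 4.6]). *There is a countably infinite acyclic oriented graph $D$ such that*

(a) *every finite acyclic oriented graph, and every acyclic oriented graph of order type $\omega$, embeds in $D$;*

(b) *every finite acyclic oriented graph has finite big Ramsey degree in $D$.*

### Previous proofs

Mašulović deduces Theorem A, by a categorical transfer, from Sauer's theorem on the Rado graph [14]. The difficulty lies in Sauer's theorem. I know of three routes to results of that kind.

* **Trees.** Following the work of Laver and Devlin on the rationals, Sauer uses Milliken's theorem [12] and an analysis of envelopes and embedding types. Milliken's theorem is proved from the Halpern–Läuchli theorem [7] by induction and fusion; see [15]. The recent treatment of Todorčević and Unger [16] also starts from Halpern–Läuchli.
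* **Words.** Hubička's argument [9] is the simplest I know. It also covers triangle-free graphs and partial orders, and it extends to metric spaces with finitely many distances [2]. It applies a multidimensional form of the Carlson–Simpson theorem [4], an infinitary strengthening of the Hales–Jewett and Graham–Rothschild theorems, and then analyses envelopes.
* **Forcing.** Dobrinen [6] and Zucker [17] prove Halpern–Läuchli-type theorems for coding trees by forcing. Cholak, Dobrinen and Towsner [5] recently gave an arithmetical version for the Henson graphs.

### What is new

Each of these routes first establishes a strong partition theorem for trees or words. We show that this step can be omitted.

Let $D$ be the set of pairs $(X,Y)$ of finite subsets of $\mathbb N$. Define the *height* $h(X,Y)=\max(X\cup Y\cup\{0\})$, and put
$$
(X,Y)\to(X',Y')\iff Y\cap X'\ne\varnothing\ \text{ and }\ h(X,Y)<h(X',Y').
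$$
Arcs increase height, and there are finitely many vertices of each height. So $D$ is acyclic of order type $\omega$.

**Theorem 1.** *Let $n\ge1$ and $T(n)=(2n+2)^{n(n+1)^2}$. For every forward graph $G$ and every colouring $\chi$ of $D^n$, there is an embedding $\varphi:G\to D$ with $h(\varphi(0))<h(\varphi(1))<\cdots$ such that $\chi$ takes at most $T(n)$ values on $\varphi(G)^n$.*

Theorem 1 gives Theorem A(a), since every finite acyclic oriented graph embeds in a forward graph. For (b), regard the embeddings of an $n$-vertex graph into $D$ as $n$-tuples. Extend their colouring arbitrarily to $D^n$, and take $G\cong D$.

Sections 2 and 3 contain the whole proof. It has no induction on dimension, no iterated fusion and no envelopes. Section 4 treats the other principal examples of [11]. The contribution is the proof, as the finiteness statements are known. The proof is not effective, and $T(n)$ is far from optimal; see [10] for the exact degrees of the Rado graph.

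**The idea.** In the usual coding, adjacency to an earlier vertex $v$ is a digit written in the later vertex. A tuple then displays an arbitrarily long word, and a theorem about words is needed to control its colour. Here the later vertex contains only an anonymous set, and the key saying whether that set means "arc" is stored in $v$. Ramsey's theorem makes the anonymous sets indistinguishable, apart from their order, to any tuple that does not contain $v$. A tuple therefore sees only boundedly many changes during the construction. An idempotent collapses the stretches between the changes.

**Borrowed ideas.** Choosing successive blocks from an idempotent is the Galvin–Glazer method for Hindman's theorem [8]. The numbers $t_v(u)$ below encode the usual tree of types. Lemma 2 resembles the Ehrenfeucht–Mostowski construction of indiscernibles and the Nešetřil–Rödl proof of the induced bipartite Ramsey theorem. Ultrafilter proofs of word theorems, such as [3], use minimal idempotents and the ordering of idempotents. We need neither.

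## 2. Ultrafilters

We recall the standard definitions [8]. The ultrafilters on a set $S$ form a compact Hausdorff space $\beta S$, with basic clopen sets $\{p:E\in p\}$. Points of $S$ are identified with principal ultrafilters. For a colouring $\chi$ of $S$, let $\chi(p)$ be the colour whose class belongs to $p$. A map $\pi:S\to S'$ extends continuously to ultrafilters by $\pi(p)=\{E:\pi^{-1}(E)\in p\}$.

If $(S,+)$ is a semigroup, define
$$
E\in p+q\iff \{x:\{y:x+y\in E\}\in q\}\in p. \tag{1}
$$
It follows directly that this operation is associative and extends that of $S$, that $p\mapsto p+q$ is continuous, and that homomorphisms extend to homomorphisms. The operation need not be commutative.

**Ellis–Numakura lemma.** *Every nonempty closed subsemigroup of $\beta S$ contains some $p$ with $p+p=p$.*

*Proof.* By compactness and Zorn's lemma it contains a minimal nonempty closed subsemigroup $L$. Take $p\in L$. Then $L+p$ is a closed subsemigroup of $L$, so it equals $L$. Hence $\{q\in L:q+p=p\}$ is nonempty. It too is a closed subsemigroup, so it equals $L$ and contains $p$. ∎

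## 3. Proof of Theorem 1

Fix $n$. A *block* is a sequence $b=(Y,Z_0,Z_1,\dots)$ of subsets of $\mathbb N$ whose union, the *support* of $b$, is finite. The block is *$m$-good* if all elements of its support exceed $m$ and, for every $i<m$,
$$
Z_i\cap Y\neq\varnothing\iff i\text{ is odd}.
$$
Write $+$ for coordinatewise union on $D$, on $D^n$ and on the set $\mathcal B$ of blocks. Write $0$ for the neutral element. Using two extra symbols $\ast$ and $\circ$, put
$$
b[i]=(Z_i,\varnothing)\quad(i\in\mathbb N),\qquad b[\ast]=(\varnothing,Y),\qquad b[\circ]=(\varnothing,\varnothing).
$$
An *index* is a tuple $s\in(\mathbb N\cup\{\ast,\circ\})^n$. It is an *$m$-index* if its numerical entries are less than $m$. Each index gives a homomorphism
$$
\pi_s:\mathcal B\to D^n,\qquad \pi_s(b)=(b[s_1],\dots,b[s_n]).
$$
The *pattern* of $s$ records

* the positions of $\ast$ and of $\circ$;
* for each two positions with numerical entries, which of $<,=,>$ holds between the entries;
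* the parities of the numerical entries, **but only if $\ast$ occurs in $s$**.

Every pattern is realised by a $2n$-index, so there are at most $(2n+2)^n$ patterns.

### Step 1. An idempotent that sees only patterns

**Lemma 2.** *For every $m$ and every colouring $c$ of $D^n$, there is an $m$-good block $b$ such that, for $m$-indices $s$, the colour $c(\pi_s(b))$ depends only on the pattern of $s$.*

*Proof.* A pattern with $k$ distinct numerical values can be *evaluated* at numbers $z_1<\dots<z_k$ and a finite set $Y$. To do so, replace the $j$-th smallest value by $(\{z_j\},\varnothing)$, replace $\ast$ by $(\varnothing,Y)$ and $\circ$ by $(\varnothing,\varnothing)$, and apply $c$.

A pattern without $\ast$ does not involve $Y$, so it colours the $k$-subsets of $\mathbb N$. By the infinite Ramsey theorem, there are numbers $m<a_0<a_1<\cdots$ on which each of these finitely many colourings is constant.

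Next let $M$ be large and put $Y=\{a_1,a_3,\dots,a_{2M-1}\}$. A pattern with $\ast$ prescribes parities $\varepsilon_1,\dots,\varepsilon_k\in\{0,1\}$ for its numerical values, taken in increasing order. Let it colour $\{j_1<\dots<j_k\}\subseteq\{0,\dots,M-1\}$ by its evaluation at $a_{2j_1+\varepsilon_1},\dots,a_{2j_k+\varepsilon_k}$ and $Y$. The numbers of patterns and colours do not depend on $M$. So for $M$ large enough, the finite Ramsey theorem gives $g_0<\dots<g_{m-1}<M$ on which each of these colourings is constant.

Put $Z_i=\{a_{2g_i+(i\bmod 2)}\}$ for $i<m$, and $Z_i=\varnothing$ otherwise. The block $(Y,Z_0,Z_1,\dots)$ is $m$-good. The choice of the $a_j$ handles the patterns without $\ast$, and the choice of the $g_i$ handles the rest. ∎

**Lemma 3.** *There is $p\in\beta\mathcal B$ with $p+p=p$ such that*

(i) *for every $m$, the set of $m$-good blocks belongs to $p$;*

(ii) *$\pi_s(p)$ depends only on the pattern of $s$.*

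*Proof.* Let $K$ be the set of ultrafilters satisfying (i) and (ii). It is closed. By the Ellis–Numakura lemma, it suffices to show that $K$ is a nonempty semigroup.

Let $H(m,c)$ be the nonempty set of blocks satisfying the conclusion of Lemma 2. These sets have the finite intersection property: take the largest $m$ and the product of the colourings. Let $p$ be an ultrafilter containing all of them. Then (i) holds. If $s,s'$ have the same pattern, then $c(\pi_s(p))=c(\pi_{s'}(p))$ for every colouring $c$, so $\pi_s(p)=\pi_{s'}(p)$. Thus $p\in K$.

Now let $p,q\in K$. Then $p+q$ satisfies (ii), because each $\pi_s$ is a homomorphism. If $b$ is $m$-good and $m'\ge m$ bounds its support, then $b+b'$ is $m$-good for every $m'$-good $b'$, since the two supports are disjoint. By (1), $p+q$ satisfies (i). ∎

Fix such a $p$. The ultrafilters $\pi_s(p)\in\beta(D^n)$ are idempotent. There are at most $(2n+2)^n$ of them, and $0=\pi_{(\circ,\dots,\circ)}(p)$ is one. Let $R$ be the set of all sums of at most $(n+1)^2$ terms of the form $\pi_s(p)$. Padding with zeros shows that
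$$
|R|\le T(n).
$$
The surviving colours will be among the $\chi(r)$ with $r\in R$.

### Step 2. A tuple changes pattern boundedly often

For vertices $v,u$ of $G$, define
$$
t_v(u)=\sum_{w\le v,\ w\to u}2^{\,v-w}\ \ \text{ if }v<u,\qquad t_u(u)=\ast,\qquad t_v(u)=\circ\ \ \text{ if }v>u.
$$
For $v<u$, the number $t_v(u)$ is less than $2^{v+1}$, and it is odd exactly when $v\to u$. If $v+1<u$, then $t_{v+1}(u)$ is obtained from $t_v(u)$ by appending one binary digit.

**Lemma 4.** *Let $u_1,\dots,u_n\in G$ and put $s(v)=(t_v(u_1),\dots,t_v(u_n))$. Then, for all $v\le N$,*
$$
\pi_{s(v)}(p)+\pi_{s(v+1)}(p)+\dots+\pi_{s(N)}(p)\in R.
$$

*Proof.* We count the $w$ for which $s(w)$ and $s(w+1)$ have different patterns. There are at most $2n$ values of $w$ with $w$ or $w+1$ in $\{u_1,\dots,u_n\}$.

For any other $w$, neither index contains $\ast$, and both have $\circ$ in the same positions. Appending binary digits preserves strict inequalities. So the pattern can change only when two equal numerical entries become unequal, and this happens at most once for each pair of positions.

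There are thus at most $2n+\binom n2<(n+1)^2$ changes. By Lemma 3(ii), the sum consists of at most $(n+1)^2$ runs of equal idempotents. Each run collapses to one term. ∎

### Step 3. The embedding

Choose blocks $b_v=(Y^v,Z^v_0,Z^v_1,\dots)$ for $v=0,1,\dots$ as follows. Take $m_v\ge2^{v+1}$ bounding the supports of all earlier blocks. Let $b_v$ be an $m_v$-good block such that
$$
\chi\bigl(x+\pi_s(b_v)+r\bigr)=\chi\bigl(x+\pi_s(p)+r\bigr) \tag{2}
$$
for every $x\in D^n$ with entries of height at most $m_v$, every $m_v$-index $s$, and every $r\in R$. Such a block exists. There are finitely many requirements, and by (1) and Lemma 3(i), each holds on a set of blocks belonging to $p$.

Define
$$
\varphi(u)=\sum_{v\le u} b_v[t_v(u)]=\Bigl(\,\bigcup_{v<u}Z^v_{t_v(u)},\ Y^u\Bigr).
$$

*The map $\varphi$ is an embedding.* Each support lies above all earlier ones, and $Y^u$ is nonempty because it meets $Z^u_1$. So $h(\varphi(u))=\max Y^u$ is strictly increasing in $u$. For $v<u$ there is therefore no arc from $\varphi(u)$ to $\varphi(v)$, and
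$$
\varphi(v)\to\varphi(u)\iff Y^v\cap Z^v_{t_v(u)}\ne\varnothing\iff t_v(u)\text{ is odd}\iff v\to u.
$$

*At most $T(n)$ colours occur.* Take $u_1,\dots,u_n\in G$, let $N$ be their maximum, and let $s(v)$ be as in Lemma 4. For $0\le v\le N+1$ put
$$
x_v=\sum_{w<v}\pi_{s(w)}(b_w),\qquad r_v=\sum_{w=v}^{N}\pi_{s(w)}(p).
$$
Sums are taken in increasing order of $w$, and empty sums are $0$. Each $r_v$ lies in $R$ by Lemma 4. For $v\le N$, equation (2) with $x=x_v$, $s=s(v)$ and $r=r_{v+1}$ reads
$$
\chi(x_{v+1}+r_{v+1})=\chi(x_v+r_v).
$$
Hence
$$
\chi(\varphi(u_1),\dots,\varphi(u_n))=\chi(x_{N+1})=\chi(r_0).
$$
Since $r_0\in R$ and $|R|\le T(n)$, this proves Theorem 1, and with it Theorem A. ∎

## 4. The other examples

Nothing in this section is needed for Theorem A.

Call a structure $F$ *bounded* if for every $n$ there is $T$ such that every colouring of $F^n$ takes at most $T$ values on $f(F)^n$ for some embedding $f:F\to F$. A bounded structure has finite big Ramsey degrees. It remains bounded if we forget relations or add quantifier-free definable ones.

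### 4.1. Binary structures

**Corollary 5.** *Let $F$ be a structure on $\mathbb N$ with finitely many relations, all unary or binary. Suppose that each isomorphism type of a point of $F$ occurs at least twice. Suppose also that a countable structure embeds in $F$ whenever all its substructures with at most two points do. Then $F$ is bounded.*

This covers the Rado graph and the random tournament, oriented graph, edge-coloured graphs and binary structures used in [11].

*Proof.* Let $\Sigma$ be the set of types of points of $F$. Number the types of ordered pairs of distinct points of $F$ by $1,\dots,k$. Let $G$ have vertex set $\mathbb N\times\{0,\dots,k\}$, listed lexicographically. Its arcs are $(v,\ell)\to(u,0)$, where $v<u$ and $(v,u)$ has type $\ell$.

Make $W=\Sigma\times D^{k+1}$ into a structure as follows. The point $(\sigma,x_0,\dots,x_k)$ has type $\sigma$. The pair $((\sigma,x),(\tau,y))$ has type $\ell$ if

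* $h(x_0)<h(y_0)$;
* $\ell$ is the only element of $\{1,\dots,k\}$ with $x_\ell\to y_0$; and
* $\ell$ is consistent with the point types $\sigma,\tau$.

Give each remaining two-element set any structure that occurs in $F$ and is consistent with its point types. By hypothesis there is an embedding $\psi:W\to F$.

For any height-increasing embedding $\varphi:G\to D$, the map
$$
u\mapsto\psi\bigl(\text{type of }u,\ \varphi(u,0),\dots,\varphi(u,k)\bigr)
$$
embeds $F$ in itself. Given a colouring $\chi$ of $F^n$, colour $(x^1,\dots,x^n)\in (D^{k+1})^n$ by the list of values $\chi(\psi(\sigma_1,x^1),\dots,\psi(\sigma_n,x^n))$ for $\sigma\in\Sigma^n$. Theorem 1 gives a copy of $F$ with at most $|\Sigma|^nT((k+1)n)$ colours. ∎

### 4.2. Metric spaces

We recall the setting of [11, Section 5]. Let $S=\{0<\delta_1<\dots<\delta_N\}$. Cut $S\setminus\{0\}$ between $\delta_i$ and $\delta_{i+1}$ whenever $2\delta_i<\delta_{i+1}$, and call the pieces *bands*. Assume that $S$ is *compact*, meaning that elements of one band differ by at most $\delta_1$.

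Then positive $a\le b\le c$ in $S$ form a triangle exactly when $b$ and $c$ share a band. Indeed, if they do, then $c\le b+\delta_1\le a+b$, and otherwise $c>2b\ge a+b$. In particular, "at distance zero or in the first band" is an equivalence relation on any $S$-valued metric space.

Let $L=\{a_1,\dots,a_m\}$ be an $S$-valued space of pairwise inequivalent points. Consider the countable $S$-valued spaces whose equivalence classes have a transversal isometric to $L$. Their Fraïssé limit $U=U_{S,L}$ is such a space. It embeds all of them, and any two embeddings of $L$ into $U$ differ by an automorphism.

**Corollary 6** ([11, Theorems 5.5 and 5.9]). *The space $U$ has finite big Ramsey degrees.*

*Proof.* Fix $L\subseteq U$, and use unary predicates to give label $i$ to the points equivalent to $a_i$. Distinct points with equal labels have distance in the first band. By the triangle criterion, points with labels $i\ne j$ have distance in the band of $d(a_i,a_j)$.

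Conversely, the criterion shows that any symmetric assignment of distances to a labelled set that obeys these two rules is a metric. Such a countable space can be enlarged by a labelled copy of $L$, still obeying the rules, and then embedded in $U$. After composing with an automorphism, the embedding fixes $L$ pointwise and so preserves labels.

Thus the labelled space $U$ satisfies both hypotheses of Corollary 5. Now forget the labels. ∎

### 4.3. The rationals and orders of type $\omega$

**Corollary 7** (Laver; see [15]). *The chain $(\mathbb Q,<)$ is bounded.*

*Proof.* Add to the definition of $m$-good that $Z_0,\dots,Z_{m-1}$ are nonempty and have strictly increasing minima. The blocks built in Lemma 2 have this property, and adding a block with higher support preserves it. So Section 3 applies unchanged.

Order the finite subsets of $\mathbb N$ linearly by putting $X\prec X'$ if $\min(X\triangle X')\in X$. Let $\psi$ embed this countable order in $\mathbb Q$.

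Enumerate $\mathbb Q$ as $\rho_0,\rho_1,\dots$. Let $e_j$ be the binary word of length $2j+2$ listing, for $i=0,\dots,j$, the truth values of $\rho_i\le\rho_j$ and $\rho_i<\rho_j$. Let the arcs of $G$ be $v\to2j+2$ for $e_j(v)=1$, counting places from $0$. Let $X_j$ be the first coordinate of $\varphi(2j+2)$.

Suppose $\rho_j<\rho_k$. Then $e_j\le e_k$ in every common place, and they differ in one of the two places for $i=\min(j,k)$. Let $v$ be the first place where they differ. Then $t_w(2j+2)=t_w(2k+2)$ for $w<v$, while $t_v(2j+2)<t_v(2k+2)$. Hence $X_j\prec X_k$.

So $\rho_j\mapsto\psi(X_j)$ embeds $\mathbb Q$ in itself. Apply the construction to the pullback of a given colouring along $(X,Y)\mapsto\psi(X)$. ∎

For ordered versions we use Mašulović's argument for [11, Theorem 4.4], which needs no categories. Let $F$ be countably infinite and homogeneous with strong amalgamation, and let $\sqsubset$ order it in type $\omega$. Given a structure embeddable in $F$, each finite partial embedding of it extends to a further point in infinitely many ways. So the structure has an embedding that is increasing along any prescribed enumeration.

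Applying this inside a copy $f(F)$ shows that $f(F)$ contains a copy of $(F,\sqsubset)$. Every bound for $F$ therefore holds for $(F,\sqsubset)$. In particular, the permutation $(\mathbb Q,<,\sqsubset)$ of [11, Corollary 4.5] is bounded. So is the ordered poset $(\mathbb Q,{\le}\cap{\sqsubseteq},\sqsubset)$ of [11, Theorem 4.8].

### 4.4. Triangle-free graphs

Mašulović derives the triangle-free analogue of Theorem A from Dobrinen's theorem [6]. Our proof gives it once Ramsey's theorem is replaced by the following finite statement. This is the theorem of Nešetřil–Rödl [13] and Abramson–Harrington [1], applied once for each isomorphism type.

**(NR)** *Let $A$ be a finite linearly ordered graph with some vertices marked, and let $n,k\ge1$. There is a finite structure $B$ of the same kind such that, for every $k$-colouring of the subsets of $B$ of size at most $n$, there is an induced copy of $A$ in which isomorphic such subsets have the same colour. The same holds without marks.*

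**Theorem 8** ([11, Theorem 4.7]). *There is a bounded triangle-free acyclic oriented graph $D_3$ of order type $\omega$ in which every triangle-free forward graph embeds.*

*Proof.* The vertices of $D_3$ are pairs $(X,\mathcal Y)$, where $X\subseteq\mathbb N$ is finite and $\mathcal Y$ is a finite family of nonempty finite subsets of $\mathbb N$. The height is the largest number occurring, or $0$ if there is none. Put $(X,\mathcal Y)\to(X',\mathcal Y')$ if

* the height increases;
* any two members of $\mathcal Y$ meet, and some member of $\mathcal Y$ is a subset of $X'$; and
* $X\cap X'=\varnothing$.

The last condition adapts the "parallel 1's" condition of [6, 9]. The first coordinates of any two out-neighbours of a vertex meet, so $D_3$ is triangle-free. We repeat Section 3 with the following changes.

*Definitions.* Blocks are $(\mathcal Y,Z_0,Z_1,\dots)$, involving finitely many numbers in total. Sets are still added by union. For families, $\mathcal Y+\mathcal Y'$ is $\mathcal Y$ if this is nonempty, and $\mathcal Y'$ otherwise. This is associative, and Section 3 never used commutativity.

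Write $i\bowtie j$ if the binary expansions of $i$ and $j$ have a $1$ in a common place. A block is $m$-good if its support lies above $m$, the family $\mathcal Y$ is nonempty, any two of its members meet, and for all $i,j<m$,
$$
Z_i\text{ includes a member of }\mathcal Y\iff i\text{ is odd},\qquad Z_i\cap Z_j\ne\varnothing\iff i\bowtie j.
$$
Patterns now also record $\bowtie$ between numerical entries, including between an entry and itself. There are still finitely many patterns.

*Lemma 2.* We may assume $m\ge2$. Let $A$ be the ordered graph on $\{1,\dots,m-1\}$ in which distinct $i,j$ are adjacent when $i\bowtie j$. Mark its odd vertices, which form a clique. Let $k$ be the number of functions from patterns to colours of $c$.

Take $B$ from (NR) for $A$. Join all pairs of marked vertices of $B$; this spoils no copy of $A$. Then take $C$ from (NR) for $B$ with its marks ignored.

Name the vertices and edges of $C$ by distinct numbers above $m$. For a vertex $x$, let $S_x$ consist of the names of $x$ and of its incident edges. Two of these sets meet exactly when their vertices are equal or adjacent, and none includes another.

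Evaluate a pattern at vertices $x_1<\dots<x_\ell$ by substituting $(S_{x_j},\varnothing)$ for its $j$-th smallest nonzero value, and $(\varnothing,\varnothing)$ for the value $0$. The symbols $\ast$ and $\circ$ are treated as before. Colour each subset of $C$ of size $\ell\le n$ by the list of evaluations of the patterns without $\ast$ that have $\ell$ distinct nonzero values. Take a copy of $B$ given by (NR), and put
$$
\mathcal Y=\{S_x: x\text{ is a marked vertex of this copy}\}.
$$
Inside this copy, do the same for the patterns with $\ast$. This gives a copy $y_1,\dots,y_{m-1}$ of the marked graph $A$.

Put $Z_i=S_{y_i}$ for $0<i<m$, and $Z_i=\varnothing$ otherwise. The resulting block is $m$-good. The nonzero entries of two $m$-indices with the same pattern span isomorphic ordered subgraphs of $A$. The isomorphism respects marks if $\ast$ occurs. So the two indices receive the same colour.

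*Lemmas 3 and 4.* The proof of Lemma 3 is unchanged. Appending digits preserves $\bowtie$, so Lemma 4 has at most $n^2$ further changes of pattern. Allow $n^2$ more terms in the definition of $R$.

*The embedding.* Let $G$ be a triangle-free forward graph, and construct $\varphi(u)=(X_u,\mathcal Y^u)$ as before. Heights increase. For $v<u$, the set $X_u$ includes a member of $\mathcal Y^v$ exactly when $v\to u$.

Also, $X_v$ meets $X_u$ exactly when $t_w(v)\bowtie t_w(u)$ for some $w<v$, that is, when $v$ and $u$ have a common in-neighbour. This cannot happen if $v\to u$. So $\varphi$ is an embedding, and the colour count is the same as before. ∎

The underlying undirected graph of $D_3$ and the triangle-free Henson graph embed in each other. So Theorem 8 also reproves Dobrinen's theorem.

## References

1. F. G. Abramson and L. A. Harrington, *Models without indiscernibles*, J. Symbolic Logic 43 (1978).
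2. M. Balko, D. Chodounský, J. Hubička, M. Konečný, J. Nešetřil and L. Vena, *Big Ramsey degrees and forbidden cycles*, arXiv:2105.12184.
3. V. Bergelson, A. Blass and N. Hindman, *Partition theorems for spaces of variable words*, Proc. London Math. Soc. 68 (1994).
4. T. J. Carlson and S. G. Simpson, *A dual form of Ramsey's theorem*, Adv. Math. 53 (1984).
5. P. Cholak, N. Dobrinen and H. Towsner, *The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$*, arXiv:2606.30885.
6. N. Dobrinen, *The Ramsey theory of the universal homogeneous triangle-free graph*, J. Math. Log. 20 (2020).
7. J. D. Halpern and H. Läuchli, *A partition theorem*, Trans. Amer. Math. Soc. 124 (1966).
8. N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.
9. J. Hubička, *Big Ramsey degrees using parameter spaces*, Adv. Math. 478 (2025); arXiv:2009.00967.
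10. C. Laflamme, N. Sauer and V. Vuksanovic, *Canonical partitions of universal structures*, Combinatorica 26 (2006).
11. D. Mašulović, *Finite big Ramsey degrees in universal structures*, arXiv:1807.00658.
12. K. R. Milliken, *A Ramsey theorem for trees*, J. Combin. Theory Ser. A 26 (1979).
13. J. Nešetřil and V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977).
14. N. W. Sauer, *Coloring subgraphs of the Rado graph*, Combinatorica 26 (2006).
15. S. Todorčević, *Introduction to Ramsey Spaces*, Princeton University Press, 2010.
16. S. Todorčević and S. Unger, *Ramsey theory for trees without amalgamation*, arXiv:2612.00253.
17. A. Zucker, *On big Ramsey degrees for binary free amalgamation classes*, Adv. Math. 408 (2022).
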